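\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Inter}{Inter}
\DeclareMathOperator{\reg}{reg}
\def\k{\mathrm{k}}

\begin{document}

\title[Integral closure of small powers]{A short proof of the Minh--Vu theorem on the integral closure of small powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the edge ideal of a simple graph and let $s\le 4$. Minh and Vu showed that adjoining any set of minimal generators of $\overline{I^s}$ to $I^s$ leaves the regularity unchanged. We give a short proof, based on the computation of one colon ideal. It treats all $s\le 4$ together and needs neither degree complexes nor a formula for powers of sums of ideals.
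\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $G$ be a finite simple graph with vertex set $V$ and at least one edge. Let $I=I(G)$ be its edge ideal in the polynomial ring $S=\k[V]$, where $\k$ is any field. Write $\Inter(I^s,\overline{I^s})$ for the set of ideals obtained from $I^s$ by adjoining some of the minimal monomial generators of its integral closure $\overline{I^s}$. The purpose of this note is to give a short proof of the following theorem of Minh and Vu \cite[Theorem 1.1]{MV}.

\begin{thm}\label{main_thm}
If $1\le s\le 4$ and $J\in\Inter(I^s,\overline{I^s})$, then
$$\reg J=\reg\overline{I^s}=\reg I^s.$$
\end{thm}

The proof in \cite{MV} compares degree complexes at extremal exponents, by induction on the number of vertices. It treats $s=3$ and $s=4$ separately, goes through many forms of the exponent when $s=4$, and relies on the formula of Nguyen and Vu \cite{NV} for powers of a sum of ideals. Kumar and Kumar \cite[Theorem 5.5]{KK} used exact sequences to prove $\reg\overline{I^s}=\reg I^s$ up to the first power at which the two ideals differ. For an arbitrary graph this covers $s\le 3$. The same equality has recently been proved for all $s$ by Chen and Hu \cite{CH}, using fractional vertex covers, the Tutte--Berge formula and several earlier results on regularity. It is also part of a formula of Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM1}. These equalities do not give the assertion on intermediate ideals, which is false for $s=5$ by \cite[Theorem B]{DM2}. We know of no proof of the whole of Theorem \ref{main_thm} other than that of \cite{MV}.

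Our argument passes from $J$ to $J+(f)$, where $f\notin J$ is a minimal generator of $\overline{I^s}$. For $s\le 4$, such an $f$ is a product of two odd cycles and at most one edge. Let $H$ be the graph left after deleting the two cycles and their neighbours, and let $r=\reg\k[V(H)]/I(H)$. There are two steps.
\begin{enumerate}
\item Both $S/J$ and $S/(J+(f))$ have regularity at least $2s+r$. This is read off from one multigraded Betti number.
\item Up to variables, $J:f$ is either $I(H)$ or $I(H)^2:e$ for an edge $e$ of $H$. Hence $\reg S/(J:f)\le r$.
\end{enumerate}
One short exact sequence then gives $\reg J=\reg(J+(f))$.

This way of playing a colon ideal against a lower bound is that of Kumar and Kumar \cite[Theorem 3.5]{KK}, whose computation covers generators without the extra edge. Chen and Hu also compare bounds of these two kinds. Two of our lemmas are known, and we include short proofs of them. Lemma \ref{lem_generators} is a form of the classical description of $\overline{I^s}$ by odd cycles \cite{OH,SVV}, and Lemma \ref{lem_BN} is due to Banerjee and Nevo \cite{BN}. What we add is the computation of $J:f$ for an arbitrary intermediate ideal when the extra edge is present, and a direct proof of the lower bound for all such ideals at once. No result of \cite{MV} is used.

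Section \ref{sec_basic} fixes notation and describes the generators of $\overline{I^s}$. Section \ref{sec_proof} contains the proof of Theorem \ref{main_thm}. Section \ref{sec_higher} records what the same proof gives for higher powers.

\section{Closed walks, regularity, and integral closure}\label{sec_basic}

\subsection{Graphs and closed walks}
We identify vertices with variables, and an edge $\{x,y\}$ with the monomial $xy$. For a monomial $f$, let $N(f)$ be the set of vertices adjacent to some variable dividing $f$. In particular, $N(xy)$ contains $x$ and $y$ when $xy$ is an edge. For $U\subseteq V$, we write $(U)$ for the ideal generated by $U$, and $G-U$ for the subgraph induced on $V\setminus U$.

A \emph{closed walk} of length $\ell\ge2$ is a monomial $c=y_1\cdots y_\ell$ such that $y_1y_2,\ldots,y_{\ell-1}y_\ell,\,y_\ell y_1$ are edges. The variables $y_i$ need not be distinct, and an edge counts as a closed walk of length $2$. A closed walk of even length is a product of edges. A closed walk $c$ of odd length has length at least $3$, and
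\begin{equation}\label{eq_odd}
c/y \text{ and } xc \text{ are products of edges, for all variables } y\mid c \text{ and } x\in N(c).
\end{equation}
Indeed, the factors of $c/y$ can be paired along the walk, and $xc=(xy)(c/y)$ for a neighbour $y\mid c$ of $x$.

\subsection{Castelnuovo--Mumford regularity}
We index multidegrees by monomials. For a proper monomial ideal $L$,
$$\reg S/L=\max\{\deg h-p\mid \beta_{p,h}(S/L)\ne0\},$$
and $\reg L=\reg S/L+1$ if $L\ne0$. We use three standard facts.

\begin{enumerate}
\item[(R1)] An exact sequence $0\to A\to B\to C\to0$ of finitely generated graded modules gives \cite[Corollary 20.19]{E}
\begin{gather*}
\reg A\le\max\{\reg B,\reg C+1\},\qquad \reg B\le\max\{\reg A,\reg C\},\\
\reg C\le\max\{\reg A-1,\reg B\}.
\end{gather*}
\item[(R2)] The numbers $\beta_{p,h}(S/L)$ depend only on which of the monomials $h/q$ lie in $L$, where $q$ runs over the squarefree divisors of $h$. This is seen by computing Tor with the Koszul complex \cite[Theorem 1.34]{MS}.
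\item[(R3)] For $U\subseteq V$ and $R=\k[V\setminus U]$, we have
$$\reg S/(L+(U))=\reg R/(L\cap R)\le\reg S/L.$$
The equality holds because the Koszul resolution of $S/(U)$ is linear, and the inequality follows from (R2).
\end{enumerate}

For $U\subseteq V$ we put
$$r(U)=\reg S/(I+(U))=\reg\k[V\setminus U]/I(G-U).$$
By (R3), $r(U)$ does not increase when $U$ is enlarged.

\subsection{Integral closure of powers of edge ideals}
The ideal $\overline{I^s}$ is monomial, and a monomial $f$ lies in it if and only if $f^k\in I^{ks}$ for some $k\ge1$ \cite[Theorem 1.4.2]{HH}. We also need K\"onig's theorem \cite[Theorem 1.1.1]{LP}: if the ones of a $0$--$1$ matrix cannot be covered by fewer than $t$ rows and columns, then some $t$ of them lie in distinct rows and distinct columns.

\begin{lem}\label{lem_generators}
For every $s\ge1$, the minimal monomial generators of $\overline{I^s}$ are the products of closed walks of total length $2s$.
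\end{lem}

\begin{proof}
The square of such a product is a product of $2s$ edges, so the product lies in $\overline{I^s}$. As all these products have the same degree, it remains to show that each monomial $f=y_1\cdots y_d\in\overline{I^s}$ is divisible by one of them.

Let $M$ be the $d\times d$ matrix with $M_{ij}=1$ if $y_iy_j$ is an edge, and $M_{ij}=0$ otherwise. For some $k$, a product of $ks$ edges divides $y_1^k\cdots y_d^k$. Write these edges as $y_iy_j$, using each index at most $k$ times, and for each of them put a token on $(i,j)$ and a token on $(j,i)$. The $2ks$ tokens lie on ones of $M$, with at most $k$ in any row or column. By K\"onig's theorem, $M$ has $2s$ ones in distinct rows and distinct columns.

Regarded as arcs $i\to j$, these ones form vertex-disjoint directed cycles and paths on $\{1,\ldots,d\}$. The cycles give closed walks, and a path with $\ell$ arcs contains $\lceil\ell/2\rceil$ disjoint edges. So $f$ is divisible by a product of closed walks of total length at least $2s$. While the length exceeds $2s$, lower it by one using \eqref{eq_odd} if some walk is odd, and otherwise lower it by two by dropping an edge.
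\end{proof}

\begin{cor}\label{cor_shape}
Let $s\le4$, and let $f\notin I^s$ be a minimal monomial generator of $\overline{I^s}$. Then $f=c_1c_2m$, where $c_1,c_2$ are odd closed walks with no edge between them, and $m$ is $1$ or an edge.
\end{cor}

\begin{proof}
Write $f$ as a product of edges and odd closed walks. The number of odd walks is even, and it is not zero since $f\notin I^s$. As $\deg f\le8$, there are exactly two, and there is room for at most one edge. If an edge $xy$ had $x\mid c_1$ and $y\mid c_2$, then $f=(xy)(c_1/x)(c_2/y)m$ would lie in $I^s$ by \eqref{eq_odd}.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}\label{sec_proof}

The three lemmas of this section hold without any restriction on $s$. The first is the lower bound. For the ideals $I^s$ and $\overline{I^s}$, bounds of this form were derived from formulas for powers of sums in \cite[Lemmas 3.4 and 5.4]{KK}; see also \cite{DM1} and \cite[Lemma 3.4]{DM2}.

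\begin{lem}\label{lem_lower}
Let $J$ be a monomial ideal with $I^s\subseteq J\subseteq\overline{I^s}$, and let $ab$ be an edge. Then
$$\reg S/J\ge 2s-1+r(N(ab)).$$
\end{lem}

\begin{proof}
Put $R=\k[V\setminus N(ab)]$ and $K=I\cap R$. For a monomial $g\in R$ and $i,j\in\{s-1,s\}$, we claim that
$$a^ib^jg\in J\iff i=j=s\ \text{ or }\ g\in K.$$
Either condition on the right puts $a^ib^jg$ in $I^s$. If both fail, then $ab$ is the only edge that can divide a power of $a^ib^jg$, and $(ab)^{ks}$ does not divide the $k$-th power. So $a^ib^jg\notin\overline{I^s}$, which proves the claim.

By the claim and (R2), $S/J$ and $S/(KS+((ab)^s))$ have the same Betti numbers in multidegree $(ab)^sh$, for every monomial $h\in R$. The minimal resolution of the second ring is the tensor product of those of $R/K$ and $\k[a,b]/((ab)^s)$. Hence
$$\beta_{p+1,(ab)^sh}(S/J)=\beta_{p,h}(R/K).$$
Now choose $p$ and $h$ with $\beta_{p,h}(R/K)\ne0$ and $\deg h-p=\reg R/K=r(N(ab))$.
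\end{proof}

Taking $s=1$ and applying the lemma to the graph $G-T$, where $T\subseteq V$, we obtain
\begin{equation}\label{eq_drop}
r(U)\le r(T)-1\quad\text{if $e$ is an edge of $G-T$ and } U\supseteq T\cup N(e).
\end{equation}

The ideal in the next lemma is $I^2:uv$. Banerjee and Nevo \cite{BN} bounded its regularity by a topological argument, which we replace by a Mayer--Vietoris sequence of rings.

\begin{lem}[Banerjee--Nevo]\label{lem_BN}
Let $uv$ be an edge, and put $P=(N(u))$ and $Q=(N(v))$. Then $\reg S/(I+PQ)\le\reg S/I$.
\end{lem}

\begin{proof}
Let $\rho=\reg S/I=r(\emptyset)$ and $N(u)\cap N(v)=\{w_1,\ldots,w_t\}$. For $0\le j\le t$, put $L_j=I+PQ+(w_1,\ldots,w_j)$. Then $L_t=(I+P)\cap(I+Q)$, and $L_{j-1}:w_j=I+(N(uvw_j))$ for $j\ge1$. This gives exact sequences
\begin{gather*}
0\to S/L_t\to S/(I+P)\oplus S/(I+Q)\to S/(I+(N(uv)))\to0,\\
0\to \big(S/(I+(N(uvw_j)))\big)(-1)\to S/L_{j-1}\to S/L_j\to0.
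\end{gather*}
By \eqref{eq_drop}, both $r(N(uv))$ and $r(N(uvw_j))$ are at most $\rho-1$. So the first sequence, with (R1) and (R3), gives $\reg S/L_t\le\rho$. The second then gives $\reg S/L_{j-1}\le\rho$ for $j=t,\ldots,1$ in turn.
\end{proof}

The third lemma is the main point of the proof.

\begin{lem}\label{lem_colon}
Let $J\in\Inter(I^s,\overline{I^s})$. Let $f=c_1c_2m\notin J$ be a monomial of degree $2s$, where $c_1,c_2$ are odd closed walks and $m$ is $1$ or an edge. Put $U=N(c_1c_2)$. Then
$$\reg S/(J:f)\le r(U).$$
\end{lem}

\begin{proof}
Let $2t=\deg c_1c_2$, so that $m\in I^{s-t}$. By \eqref{eq_odd},
\begin{equation}\label{eq_order}
c_1c_2\in I^{t-1}\qquad\text{and}\qquad xc_1c_2\in I^{t}\ \text{ for all }x\in U.
\end{equation}
Hence $I+(U)\subseteq J:f$.

Let $g$ be a minimal monomial generator of $J:f$ outside $I+(U)$. Then $g\ne1$, and $g=h/\gcd(h,f)$ for a minimal generator $h$ of $J$. By Lemma \ref{lem_generators}, $h$ is a product of closed walks. Moving one step along these walks, we can write $h=y_1\cdots y_{2s}$ with a permutation $\pi$ of the indices such that every $y_iy_{\pi(i)}$ is an edge. Write $g=\prod_{i\in A}y_i$, and put
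$$g'=\prod_{i\in A}y_{\pi(i)}.$$
Then $g'$ divides $h$, which divides $c_1c_2mg$. Each variable of $g'$ is adjacent to a variable of $g$. So it does not divide $g$, because $g\notin I$, and it does not divide $c_1c_2$, because $g\notin(U)$. Therefore
\begin{equation}\label{eq_key}
g'\text{ divides }m.
\end{equation}

If $m=1$, there is no such $g$. Thus $J:f=I+(U)$ and we are done.

Let $m=uv$, so that $t=s-1$, and put $P=(N(u))$ and $Q=(N(v))$. By \eqref{eq_key}, either $g$ is a variable, or $g'=uv$ and $g\in PQ$. Conversely, $uvPQ\subseteq I^2$, so $PQ\subseteq J:f$ by \eqref{eq_order}. Consequently
$$J:f=I+PQ+(U'),$$
where $U'\supseteq U$ is the set of variables in $J:f$. If $u,v\notin U$, then (R3) and Lemma \ref{lem_BN}, applied to the graph $G-U$, give
$$\reg S/(J:f)\le\reg S/(I+PQ+(U))\le r(U).$$
If instead $u\in U$, say, then $fQ=(uc_1c_2)(vQ)\subseteq I^s$ by \eqref{eq_order}. So $Q\subseteq(U')$ and $J:f=I+(U')$, whence $\reg S/(J:f)=r(U')\le r(U)$.
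\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Every intermediate ideal, including $\overline{I^s}$, is reached from $I^s$ by adjoining generators one at a time. So let $J\in\Inter(I^s,\overline{I^s})$, let $f\notin J$ be a minimal monomial generator of $\overline{I^s}$, and put $J'=J+(f)$. It is enough to show that $\reg S/J=\reg S/J'$.

Write $f=c_1c_2m$ as in Corollary \ref{cor_shape}, and let $U=N(c_1c_2)$. Choose an edge $e_i$ of the walk $c_i$ for $i=1,2$. Since $e_2$ is an edge of $G-N(e_1)$, \eqref{eq_drop} gives $r(U)\le r(N(e_1))-1$. Lemma \ref{lem_lower}, applied to $e_1$, now shows that
$$\reg S/J\ge 2s+r(U)\qquad\text{and}\qquad\reg S/J'\ge2s+r(U).$$
By Lemma \ref{lem_colon}, the first term of the exact sequence
$$0\to\big(S/(J:f)\big)(-2s)\to S/J\to S/J'\to0$$
has regularity at most $2s+r(U)$. Hence (R1) yields both $\reg S/J\le\reg S/J'$ and $\reg S/J'\le\reg S/J$.
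\end{proof}

\section{Higher powers}\label{sec_higher}

The hypothesis $s\le4$ entered only through Corollary \ref{cor_shape}. The same proof therefore extends \cite[Theorem 5.5]{KK} by one power, and to all intermediate ideals. Theorem \ref{main_thm} is the case $b=3$ of the next statement.

\begin{thm}\label{thm_higher}
Suppose that any two vertex-disjoint odd cycles of $G$ with no edge between them have total length at least $2b$. Then $\reg J=\reg I^s$ for all $s\le b+1$ and all $J\in\Inter(I^s,\overline{I^s})$.
\end{thm}

\begin{proof}
We check the conclusion of Corollary \ref{cor_shape}. Let $f\notin I^s$ be a minimal monomial generator of $\overline{I^s}$, and write it as a product of closed walks with as few odd ones as possible. There are at least two odd walks $c_1,c_2$. No edge joins them, since otherwise $c_1c_2$ would be a product of edges by \eqref{eq_odd}. In particular they share no vertex. Each contains an odd cycle, so $\deg c_1c_2\ge2b\ge2s-2$. The remaining factor of $f$ is thus $1$ or an edge.
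\end{proof}

\begin{exm}
The following graph is taken from \cite[Theorem B]{DM2}. Take two disjoint triangles $c_1,c_2$ and three further vertices $x_1,x_2,x_3$, and join a new vertex $w$ to all nine. It is shown there that $\reg I^5=11$, while some ideal in $\Inter(I^5,\overline{I^5})$ has regularity $12$. The step of our proof that fails is Lemma \ref{lem_colon}, since $m$ can now have degree $4$. For $f=c_1c_2(wx_1)^2$ and $J=I^5+(c_1c_2(wx_2)^2)$, the monomial $x_2^2$ is a minimal generator of $J:f$. It is neither a variable nor an element of $I^5:f$.
\end{exm}

\end{document}
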